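\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{defi}[pro]{Definition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{remark}[pro]{Remark}

\newcommand{\pd}{{\mathrm{pd}}}
\newcommand{\modu}{{\mathrm{mod}}}
\newcommand{\stmod}{{\underline{\mathrm{mod}}}}
\newcommand{\findim}{{\mathrm{fin.dim}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\Phidim}{{\Phi\,\mathrm{dim}}}
\newcommand{\add}{{\mathrm{add}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}

\numberwithin{equation}{section}

\title{Syzygies of morphisms and Lat-Igusa-Todorov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bound $\findim\,(\Lambda)\leq\Psi_{[\D]}(V)+n+1$ for an $(n,V,\D)$-Lat-Igusa-Todorov algebra $\Lambda,$ due to Bravo, Lanzilotta, Mendoza and Vivero. The proof reads $\Psi_{[\D]}(V)$ as a statement about morphisms: if some power of the syzygy functor inverts a morphism in $\add\,V\oplus\D,$ then the power $\Psi_{[\D]}(V)$ does. Neither the Igusa-Todorov inequality nor any inequality between Igusa-Todorov functions is needed.
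\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that Lat-Igusa-Todorov algebras have finite finitistic dimension. For an Artin algebra $\Lambda,$ this dimension $\findim\,(\Lambda)$ is the supremum of the finite projective dimensions of the finitely generated left $\Lambda$-modules. It was long conjectured to be always finite. A counterexample has recently been announced in \cite{O}.

In \cite{IT}, K. Igusa and G. Todorov introduced two functions $\Phi$ and $\Psi,$ and showed that $\pd\,N\leq\Psi(X\oplus Y)+1$ whenever $0\to X\to Y\to N\to 0$ is exact and $\pd\,N<\infty.$ J. Wei \cite{W} deduced that the algebras which he called Igusa-Todorov have finite finitistic dimension. D. Bravo, M. Lanzilotta, O. Mendoza and J. Vivero \cite{BLMV} then defined functions $\Phi_{[\D]}$ and $\Psi_{[\D]}$ relative to a class of modules $\D,$ and extended Wei's result to the Lat-Igusa-Todorov algebras (LIT-algebras, for short). These include all the self-injective algebras, though not all Artin algebras \cite{BM}.

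The proof in \cite{BLMV} starts from the Igusa-Todorov inequality and carries it from $\Psi(X\oplus Y)$ over to $\Psi_{[\D]}(V).$ This takes a comparison of $\Phi$ with $\Phi_{[\D]},$ a comparison of $\Psi$ with $\Psi_{[\D]},$ and a list of monotonicity and invariance properties \cite[Lemma 3.3, Theorem 3.5, Propositions 3.9 and 3.10]{BLMV}. The later generalisation by M. Lanzilotta and J. Vivero \cite{LV} also starts from that inequality. We work instead with the morphism $f:X\to Y$ in the stable category $\stmod\,(\Lambda),$ and ask which powers of the syzygy functor $\Omega$ make it invertible.

The note is organised as follows. Section 2 contains the definitions and the textbook facts that we use. In Section 3 we prove the following result, see Theorem \ref{morphisms}. Here $\add\,V\oplus\D$ denotes the class of the modules $V'\oplus D$ with $V'\in\add\,V$ and $D\in\D.$
\medskip

{\bf Theorem A} Let $\D\subseteq\modu\,(\Lambda)$ satisfy $\add\,\D=\D,$ $\Omega(\D)\subseteq\D$ and $\Phidim(\D)=0,$ and let $V\in\modu\,(\Lambda).$ Let $f$ be a morphism between modules in $\add\,V\oplus\D.$ If $\Omega^m f$ is invertible in $\stmod\,(\Lambda)$ for some $m,$ then so is $\Omega^{\Psi_{[\D]}(V)}f.$
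\medskip

For a monomorphism $f,$ the least $j$ for which $\Omega^jf$ is invertible differs by at most one from the projective dimension of the cokernel. In Section 4 we use this to obtain \cite[Theorem 5.4]{BLMV} with its original bound, see Theorem \ref{main}.
\medskip

{\bf Theorem B} Every $(n,V,\D)$-LIT-algebra $\Lambda$ satisfies
$$\findim\,(\Lambda)\leq\Psi_{[\D]}(V)+n+1<\infty.$$

Two ideas in our argument belong to Igusa and Todorov \cite{IT}: comparing the classes of two modules in the group $K,$ and applying Fitting's Lemma to an endomorphism of a syzygy in order to split off a summand of finite projective dimension. A detailed account of their proof is in \cite[Theorem 3.9]{BLM}. The passage through the quotient $K/\langle\D\rangle$ comes from \cite[Lemma 3.3]{BLMV}. Inverting $\Omega$ is the familiar way to construct the singularity category \cite{KV,C}, although we do not use that category.

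Our contribution is Theorem A, which we have not seen stated elsewhere, and the two savings that it brings. First, in the earlier proof Fitting's Lemma is applied to one entry of the matrix of a monomorphism, and the two resulting blocks are then followed through a long exact sequence. Here that analysis is replaced by the fact that an object with an invertible nilpotent endomorphism is zero. Second, we pass straight to the syzygy of order $\Phi_{[\D]}(V),$ which does not depend on $f.$ The relative functions are thus evaluated only at $V,$ and all the comparison and monotonicity results listed above drop out.

\section{Preliminaries}

Throughout, $\Lambda$ is an Artin algebra and $\modu\,(\Lambda)$ is the category of finitely generated left $\Lambda$-modules. All modules belong to it, and $\pd\,0:=0.$ For a class of modules $\X,$ we write $\add\,\X$ for the class of direct summands of finite direct sums of its members, and we set
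$$\findim\,(\X):=\sup\{\pd\,X\;:\;X\in\X,\ \pd\,X<\infty\}.$$
By the Krull-Schmidt Theorem, $\findim\,(\add\,W)$ is the largest finite projective dimension of an indecomposable summand of the module $W,$ or $0$ if there is none. In particular, it is finite.
\medskip

{\sc Fitting's Lemma.} Let $g$ be an endomorphism of a module $W$ of finite length. Then there is a decomposition $W=I\oplus Z$ with $g=a\oplus h,$ where $a$ is an automorphism of $I$ and $h$ is a nilpotent endomorphism of $Z$ \cite[Proposition 11.7]{AF}.
\medskip

{\sc The stable category.} The category $\stmod\,(\Lambda)$ is the quotient of $\modu\,(\Lambda)$ by the morphisms that factor through a projective module. Its zero objects are the projective modules. Two modules are isomorphic in it, or {\bf stably isomorphic}, if and only if they have the same non-projective indecomposable summands with the same multiplicities.

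The kernel $\Omega X$ of the projective cover of $X$ defines an additive endofunctor $\Omega$ of $\stmod\,(\Lambda).$ Up to natural isomorphism, $\Omega^j$ may be computed from any projective resolutions and any chain maps lifting the given morphisms. For $j\geq0,$ we have $\pd\,X\leq j$ if and only if $\Omega^jX$ is projective, and dimension shifting gives natural isomorphisms
\begin{equation}\label{shift}
\Ext^{i+j}_\Lambda(-,T)\simeq\Ext^i_\Lambda(\Omega^j(-),T)\qquad(i\geq1)
\end{equation}
of functors on $\stmod\,(\Lambda).$ A general reference is \cite{ARS}. From now on, {\bf invertible} means invertible in $\stmod\,(\Lambda).$
\medskip

{\sc Generalised Igusa-Todorov functions.} Let $K$ be the free abelian group on the iso-classes of non-projective indecomposable modules. Each module $X$ has a class $[X]\in K,$ which is additive on direct sums and vanishes on projectives. Thus $[X]=[Y]$ if and only if $X$ and $Y$ are stably isomorphic. Let $L$ be the endomorphism of $K$ given by $L[X]=[\Omega X].$ For a module or a class of modules $\X,$ let $\langle\X\rangle$ be the subgroup generated by the classes of the modules in $\add\,\X.$

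Suppose that $\add\,\D=\D$ and $\Omega(\D)\subseteq\D.$ Then $K_\D:=K/\langle\D\rangle$ is free abelian, and $L$ induces an endomorphism $\overline L$ of it. A bar will denote images in $K_\D.$ Following \cite[Definitions 3.4 and 3.8]{BLMV}, we set
\begin{align*}
\Phi_{[\D]}(V)&:=\min\{r\geq0\;:\;\overline L\text{ is injective on }\overline L^{\,j}(\overline{\langle V\rangle})\text{ for all }j\geq r\},\\
\Psi_{[\D]}(V)&:=\Phi_{[\D]}(V)+\findim\,(\add\,\Omega^{\Phi_{[\D]}(V)}V).
\end{align*}
Both numbers are finite. Indeed, the ranks of the groups $\overline L^{\,j}(\overline{\langle V\rangle})$ are finite and non-increasing, and a surjection between free abelian groups of the same finite rank is injective. The choice $\D=\{0\}$ gives the functions $\Phi$ and $\Psi$ of \cite{IT}. Finally, $\Phidim(\D):=\sup\{\Phi(D)\;:\;D\in\D\}.$

\section{Generalised Igusa-Todorov functions and morphisms}

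We begin by expressing the projective dimension of a cokernel in terms of the syzygies of a morphism.

\begin{lem}\label{cokernel}
For an exact sequence $0\to X\xrightarrow{f}Y\to N\to0$ and an integer $j\geq0,$ the following hold.
\begin{itemize}
\item[(a)] If $\pd\,N\leq j,$ then $\Omega^jf$ is invertible.
\item[(b)] If $\Omega^jf$ is invertible, then $\pd\,N\leq j+1.$
\end{itemize}
\end{lem}
\begin{proof}
(a) The Horseshoe Lemma gives an exact sequence $0\to X'\to Y'\to N'\to0$ of $j$-th syzygies whose first map represents $\Omega^jf.$ Since $N'$ is projective, this map is a split monomorphism with projective cokernel, and so it is invertible.

(b) By (\ref{shift}), the map $\Ext^i_\Lambda(f,T)$ is bijective for every $i>j$ and every module $T.$ The long exact sequence then gives $\Ext^{j+2}_\Lambda(N,T)=0.$
\end{proof}

The next lemma accounts for the second summand in the definition of $\Psi_{[\D]}.$

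\begin{lem}\label{endo}
Let $g:W\to W'$ be a morphism between stably isomorphic modules, and let $d\geq\findim\,(\add\,W).$ If $\Omega^mg$ is invertible for some $m,$ then $\Omega^dg$ is invertible.
\end{lem}
\begin{proof}
After composing with an invertible morphism $W'\to W,$ we may assume that $g$ is an endomorphism of the module $W.$ Write $W=I\oplus Z$ and $g=a\oplus h$ as in Fitting's Lemma. The endomorphism $\Omega^mh$ is both invertible and nilpotent, so $\Omega^mZ$ is zero in $\stmod\,(\Lambda).$ Hence $\pd\,Z$ is finite, and therefore at most $d.$ Thus $\Omega^dZ$ is zero in $\stmod\,(\Lambda),$ and $\Omega^dg\simeq\Omega^da$ is invertible.
\end{proof}

The first summand, $\Phi_{[\D]},$ counts the syzygies to be taken before this lemma applies.

\begin{teo}\label{morphisms}
Let $\D\subseteq\modu\,(\Lambda)$ satisfy $\add\,\D=\D,$ $\Omega(\D)\subseteq\D$ and $\Phidim(\D)=0,$ and let $V\in\modu\,(\Lambda).$ Let $f:X\to Y$ be a morphism with $X,Y\in\add\,V\oplus\D.$ If $\Omega^mf$ is invertible for some $m,$ then $\Omega^{\Psi_{[\D]}(V)}f$ is invertible.
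\end{teo}
\begin{proof}
Put $r:=\Phi_{[\D]}(V)$ and $d:=\findim\,(\add\,\Omega^rV),$ so that $\Psi_{[\D]}(V)=r+d.$ Each element of $\langle\D\rangle$ lies in $\langle D\rangle$ for a single $D\in\D,$ and $\Phi(D)=0.$ Hence
\begin{equation}\label{inj}
\text{every power of $L$ is injective on $\langle\D\rangle.$}
\end{equation}

Consider $x:=[\Omega^rX]-[\Omega^rY].$ Since $\Omega^mX$ and $\Omega^mY$ are stably isomorphic, $L^mx=0.$ Now $\overline x$ lies in $\overline L^{\,r}(\overline{\langle V\rangle}),$ where $\overline L^{\,m}$ is injective by the definition of $r.$ So $x\in\langle\D\rangle,$ and (\ref{inj}) gives $x=0.$ That is, $\Omega^rX$ and $\Omega^rY$ are stably isomorphic.

Each indecomposable summand of $\Omega^rX$ lies in $\add\,\Omega^rV$ or in $\D.$ A module in $\D$ of finite projective dimension is projective, by (\ref{inj}), because a power of $L$ kills its class. Thus $\findim\,(\add\,\Omega^rX)\leq d.$ Lemma \ref{endo}, applied to $g:=\Omega^rf,$ now shows that $\Omega^{r+d}f$ is invertible.
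\end{proof}

\section{Lat-Igusa-Todorov algebras}

We recall the notion introduced in \cite[Definition 5.1]{BLMV} and prove the main result.

\begin{defi}\label{LIT}
Let $n\geq0,$ $V\in\modu\,(\Lambda)$ and $\D\subseteq\modu\,(\Lambda).$ Then $\Lambda$ is an $(n,V,\D)$-LIT-algebra if
\begin{itemize}
\item[(a)] $\add\,\D=\D,$ $\Omega(\D)\subseteq\D$ and $\Phidim(\D)=0;$
\item[(b)] for every module $M,$ the syzygy $\Omega^nM$ is the cokernel of a monomorphism between two modules in $\add\,V\oplus\D.$
\end{itemize}
\end{defi}

\begin{teo}\label{main}
Every $(n,V,\D)$-LIT-algebra $\Lambda$ satisfies
$$\findim\,(\Lambda)\leq\Psi_{[\D]}(V)+n+1<\infty.$$
\end{teo}
\begin{proof}
Let $\pd\,M<\infty,$ and choose a monomorphism $f$ with cokernel $\Omega^nM$ as in Definition \ref{LIT} (b). By Lemma \ref{cokernel} (a), some $\Omega^mf$ is invertible. By Theorem \ref{morphisms}, so is $\Omega^{\Psi_{[\D]}(V)}f.$ Hence Lemma \ref{cokernel} (b) gives
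$$\pd\,M\leq\pd\,\Omega^nM+n\leq\Psi_{[\D]}(V)+1+n.$$
The finiteness of $\Psi_{[\D]}(V)$ was checked in Section 2.
\end{proof}

\begin{remark}
The same three steps, with $\D=\{0\}$ and $V=X\oplus Y,$ prove the Igusa-Todorov inequality quoted in the introduction.
\end{remark}

To close, we show that Lemmas \ref{cokernel} and \ref{endo} also give a short proof that the generalised LIT-algebras of Lanzilotta and Vivero have finite finitistic dimension \cite[Theorem 3.13]{LV}. This is not needed for Theorem \ref{main}.

\begin{pro}
Suppose that $\add\,\D=\D,$ that $\Omega^t(\D)\subseteq\D$ for some $t\geq1,$ and that $k:=\Phidim(\D)<\infty.$ If Definition \ref{LIT} (b) holds for some $n$ and $V,$ then $\findim\,(\Lambda)<\infty.$
\end{pro}
\begin{proof}
Let $H$ be the group of the elements of $\langle V\rangle+\langle\D\rangle$ that are killed by some power of $L.$ By the definition of $\Phi,$ the map $L^k$ kills $H\cap\langle\D\rangle.$ In particular, $\findim\,(\D)\leq k.$ The group $H/(H\cap\langle\D\rangle)$ embeds in $(\langle V\rangle+\langle\D\rangle)/\langle\D\rangle,$ so it is finitely generated. Hence a single power $L^s$ kills $H,$ and we may take $s$ to be a multiple of $t.$ Put $d:=\max\{k,\findim\,(\add\,\Omega^sV)\}.$

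Let $\pd\,M<\infty,$ and let $f:X\to Y$ be a monomorphism with cokernel $\Omega^nM$ as in Definition \ref{LIT} (b). By Lemma \ref{cokernel} (a), some $\Omega^mf$ is invertible. So $[X]-[Y]\in H,$ and $\Omega^sX$ and $\Omega^sY$ are stably isomorphic. Moreover $\Omega^sX\in\add\,\Omega^sV\oplus\D,$ whence $\findim\,(\add\,\Omega^sX)\leq d.$ By Lemma \ref{endo}, $\Omega^{s+d}f$ is invertible, and Lemma \ref{cokernel} (b) gives $\pd\,M\leq n+s+d+1.$
\end{proof}

\end{document}
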